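\documentclass[aps,prx,twocolumn,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Polynomial-Cost Guarantees for Markov Chain Monte Carlo\\ in Tensor Network Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov chain Monte Carlo over stochastic projectors removes the truncation bias of tensor network contraction.
Simulations suggest that it also suppresses the statistical error and the sign problem at polynomial cost.
We construct projectors for which this can be proved.
They keep the leading modes exactly and compress the remainder with a random matrix.
For every complex network on the square lattice, we derive an exact two-replica formula for the variance.
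We bound it through one unitarily invariant number, the largest normalized Frobenius norm of a block with at most one hole.
When this number is polynomial in the system size, a polynomial bond dimension cutoff brings the average sign arbitrarily close to one and makes the asymptotic variance per sweep, autocorrelation included, arbitrarily small.
The bound eventually falls faster than any power of the cutoff.
We verify the condition for the Ising and the three- and four-state Potts models at all temperatures, including the critical point, for the Ising model at fugacity \(-1\) at all temperatures, and for mirror-symmetric complex networks in a zero-free region.
\end{abstract}

\maketitle

Three quantities set the accuracy of Markov chain Monte Carlo (MCMC): the population variance \(\sigma_0^2\), the integrated autocorrelation time \(\tau_\text{int}\), and the average sign \(S\).
After \(M\) sweeps, the squared error of an observable is roughly \(\sigma^2/M\), with the asymptotic variance
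\begin{equation}
 \sigma^2\approx 2\sigma_0^2\tau_\text{int}/S^2 .
 \label{eq:efficiency}
\end{equation}
The autocorrelation time usually diverges at a critical point~\cite{sokal}.
With negative or complex weights, \(S\) usually decays exponentially in the number of sites \(N\), and no general cure is expected~\cite{troyer}.
A guarantee for a sampling method must control all three factors together.

Tensor renormalization~\cite{levin,xie} has no statistical error, but it is biased by the cutoff \(d\) on the bond dimension.
Ferris removed the bias by choosing the retained modes at random~\cite{ferris}.
Arai \emph{et al.} kept the leading modes and represented the others by noise vectors~\cite{arai}, an approach that was later extended to other renormalization schemes~\cite{nakayama}.
Todo fixed the distribution of the projectors in advance and sampled them by MCMC~\cite{todo}.
For the Ising model, he observed a variance decreasing exponentially with \(d\) on a \(16\times16\) lattice at the critical point.
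At fugacity \(-1\), he observed an average sign approaching one on a \(32\times32\) lattice.
Goto, Suwa, and Todo have since applied the method to unitary dynamics~\cite{goto}.

These results do not tell us how \(d\) must grow with \(N\), which is what a claim of polynomial cost requires.
The difficulty is that every projector acts on the noise made by earlier projectors, so the noise may be amplified at each scale.
The rigorous results that we know for sampling a contraction are of two kinds.
Sampling of loop or cluster corrections~\cite{sim,sanchez} has a runtime guarantee when the cluster expansion converges~\cite{sanchez}, which excludes critical points.
Random sketches~\cite{ahle,heddes} have errors bounded in terms of the product of the Frobenius norms of all \(N\) tensors, which is typically exponentially larger than the partition function.

In this paper, we prove a guarantee that replaces this product by a fixed power of the norm of a single region.
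It controls the whole of Eq.~\eqref{eq:efficiency} and holds for arbitrary complex tensors.
Applied to the two benchmarks of Ref.~\cite{todo}, it shows that a polynomial cutoff suffices at every temperature.
All results are analytical.
We write \(c\) and \(C\) for positive constants whose values may change from line to line.

Consider complex four-leg tensors of bond dimension \(\chi\) on the \(L\times L\) torus, with \(L=2^n\), \(n\ge2\), and \(N=L^2\).
The tensors may depend on position.
We assume that the contraction \(Z\) is nonzero and multiply the tensors by positive constants so that \(|Z|=1\).
The algorithm does not need to know these constants.

We follow the order of contraction of the higher-order tensor renormalization group (HOTRG)~\cite{xie}.
At level \(k=0,\ldots,2n-2\), the torus is tiled by aligned rectangles of width \(2^{\lceil k/2\rceil}\) and height \(2^{\lfloor k/2\rfloor}\), called \emph{blocks}.
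A block of level \(k\ge1\) has two children, and two of its sides consist of one side from each child.
The set of bonds crossing such a side is a \emph{cable} \(e\) of level \(k\).
It separates two blocks of level \(k\), its \emph{hosts} \(u(e)\) (left or below) and \(v(e)\).
Its halves \(e_1\) and \(e_2\) are cables of level \(k-2\), or single bonds if \(k\le2\).
There are \(N_\text{p}=N-4\) cables, and each carries one projector.

\textit{Stochastic projectors}:
Write \(d=d_0+m\ge\chi\).
The compressed space of a cable is the direct sum of a \emph{head} of dimension at most \(d_0\) and a \emph{tail} of dimension \(m\).
A single bond is all head.
For each cable, we fix an isometry \(V_e\) from its head into the tensor product of the heads of \(e_1\) and \(e_2\), and we compress with
\begin{equation}
 W_e=\begin{pmatrix}V_e^\dagger\\ G_e(1-V_eV_e^\dagger)\end{pmatrix}.
 \label{eq:projector}
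\end{equation}
Here, \(G_e\) has \(m\) rows and independent entries.
Each entry is zero with probability \(1/2\) and is otherwise uniform on \(\sqrt{2/m}\,\{\pm1,\pm i\}\).
We apply \(W_e\) to the tensor of \(u(e)\) and its complex conjugate to that of \(v(e)\), and we contract the last four blocks exactly.
The result is \(g(\theta)\), where \(\theta=\{G_e\}\) has a product distribution \(p(\theta)\).
Averages over \(p\) are written \(\avg{\cdot}\).

The division into exact and noisy modes is that of Ref.~\cite{arai}, the tree of random maps is that of Ref.~\cite{ahle}, and the fixed distribution is that of Ref.~\cite{todo}.
What matters below is that the noise is isotropic and is not weighted by singular values.
One evaluation of \(g\) costs \(O(d^7N)\) arithmetic operations.
Changing one \(G_e\) affects only its hosts and their ancestors, so it costs \(O(d^7\log N)\).

\textit{Cell norm and discarded weight}:
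A \emph{cell} is a block, or a block with one smaller block removed.
Let \(T_R\) be the exact tensor of a cell \(R\), with its inner bonds contracted and its outgoing bonds open.
With \(\norm{\cdot}\) the Frobenius norm, define
\begin{equation}
 K=\max\bigl(1,\ \max_R\norm{T_R}\bigr).
 \label{eq:K}
\end{equation}
This number is unchanged by a unitary change of basis on any bond.

In terms of the original bonds, the head of \(e\) is the range of \(U_e=(U_{e_1}\otimes U_{e_2})V_e\), with \(U=1\) for a single bond.
Put \(\Pi_e=U_eU_e^\dagger\) and \(Q_e=1-\Pi_e\).
It is understood that these matrices are conjugated when they act on \(v(e)\).
The discarded weight is
\begin{equation}
 w=K^{-2}\max_e\ \max_{B\in\{u(e),v(e)\}}\norm{Q_eT_B}^2\le1 .
\end{equation}

\textit{Variance of the contraction}:
For a set \(F\) of cables, define a tensor \(\Psi_F\) from the original network as follows.
Cut open every bond that belongs to an odd number of members of \(F\).
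For each member \(e\) that contains no other member, apply \(Q_e\) at both ends of its bonds.

\medskip\noindent\textbf{Theorem 1.}
\emph{For every network and every choice of heads, \(\avg g=Z\) and}
\begin{equation}
 \avg{|g-Z|^2}=\sum_{F\ne\emptyset}m^{-|F|}\norm{\Psi_F}^2 .
 \label{eq:replica}
\end{equation}
\emph{There is an absolute constant \(C\) such that, if \(m\ge nK^{16}\),}
\begin{equation}
 \avg{|g-Z|^2}\le\V\equiv\exp\!\left(\frac{CNw^2K^{16}}{m}\right)-1 .
 \label{eq:main}
\end{equation}

The proof is in Appendices~\ref{sec:replica} and~\ref{sec:bound} and does not use \(|Z|=1\).
The idea is that the average restores the exact network away from the members of \(F\).
What remains splits into at most \(8|F|\) exact cells, whatever their area.
The noise therefore pays a power of \(K\) for each factor \(1/m\), and nothing for the scales that it crosses.

\textit{Markov chain}:
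An observable is a ratio \(O=Z_O/Z\), where \(Z_O\) is the contraction with impurity tensors.
Let \(g_O(\theta)\) be its estimate with the same projectors.
From now on, \(K\) and \(w\) are the maxima over both networks.
One impurity \(T'\) increases \(K\) at most to \(K^3\max(1,\norm{T'})\) (Appendix~\ref{sec:bound}).
A fixed number of impurities of polynomial norm thus keeps \(K\) polynomial.

We sample the distribution proportional to \(p(\theta)\tilde g(\theta)\), where \(\tilde g=|g|+b\) and \(b>0\).
A step picks a cable uniformly, redraws \(G_e\) from \(p\), and accepts with probability \(\min(1,\tilde g_\text{new}/\tilde g_\text{old})\).
A sweep consists of \(N_\text{p}\) steps.
We estimate \(O\) by the ratio of the time averages of \(g_O/\tilde g\) and \(g/\tilde g\).
The floor \(b\) keeps these quantities bounded near the zeros of \(g\), a hazard known from fermion simulations~\cite{shi}.

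\medskip\noindent\textbf{Theorem 2.}
\emph{The estimate converges to \(O\) for every \(b>0\). If \(m\ge nK^{16}\), the average sign satisfies}
\begin{equation}
 S\equiv\frac{|\avg g|}{\avg{|g|}}\ge\exp\!\left(-\frac{CNw^2K^{16}}{2m}\right).
 \label{eq:sign}
\end{equation}
\emph{If also \(\V\le1\) and \(1/2\le b\le2\), the asymptotic variance per sweep satisfies}
\begin{equation}
 \sigma^2\le 8(1+|O|)^2\,\V .
 \label{eq:chain}
\end{equation}

Equation~\eqref{eq:chain} includes both autocorrelation and reweighting (Appendix~\ref{sec:chain}).
By Chebyshev's inequality, the modulus of one independent sample of \(g\) is an admissible \(b\) with probability at least \(1-4\V\).

\textit{Dependence on the cutoff}:
Theorems 1 and 2 hold even for \(d_0=0\), without any singular value decomposition (SVD).
Heads chosen by SVD add the factor \(w^2\), which we can bound with no further assumption on the spectrum (Appendix~\ref{sec:weight}).

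\medskip\noindent\textbf{Theorem 3.}
\emph{Let \(\Gamma=n\ln(2K\chi)\) and \(d_0\ge1\). A deterministic HOTRG run of cost \(O(d^7N)\) yields heads with}
\begin{equation}
 w\le\exp\!\left[C\Gamma-c(\ln d_0)^2/\Gamma\right],
 \label{eq:weight}
\end{equation}
\emph{where \(c\) and \(C\) are absolute constants.}
\medskip

Taking \(d_0=m=d/2\) and adjusting the constants, we obtain
\begin{equation}
 \V\le\exp\!\left[-c(\ln d)^2/\Gamma\right]\qquad\text{for }\ln d\ge C\Gamma .
 \label{eq:superpoly}
\end{equation}
The bound decreases faster than any power of the cost.

It remains to estimate \(K\) for models of interest.
We call a network \emph{mirror symmetric} if it is generated from one tensor \(T\) by reflecting across the lines between rows and between columns, with complex conjugation at each reflection.
Let \(T_0=e_0^{\otimes4}\), where \(e_0\) is a real unit vector.
The \emph{double} of a cell is the cell joined to its conjugate copy along all outgoing bonds.

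\medskip\noindent\textbf{Theorem 4.}
\emph{The following bounds hold for the networks without impurities.}

\emph{(a) For the ferromagnetic \(q\)-state Potts model with \(q=2,3,4\) at zero field, \(K\le N^{C}\), with \(C\) independent of the temperature.}

\emph{(b) For the ferromagnetic Ising model at the imaginary field \(h=i\pi/2\beta\), \(K\le C(\beta)\) for every \(0<\beta<\infty\).}

\emph{(c) Consider the mirror-symmetric networks generated by \((1-s)T_0+sT\) for real \(s\), continued analytically in \(s\). Suppose that, for some \(\delta>0\), the contraction is nonzero on all tori and doubles whenever \(s\) is within \(\delta\) of \([0,1]\), even if the parameter of one site is shifted by less than \(\delta\). Then \(K\le C(\delta)\) at \(s=1\).}
\medskip

The tensors for (a) and (b) are the standard ones, with each bond matrix split symmetrically between its two sites.
The proofs are in Appendix~\ref{sec:models}.

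In all three cases, given \(0<\varepsilon\le1\), the choice \(m=\lceil CNK^{16}/\varepsilon^2\rceil\) is polynomial in \(N\) and \(1/\varepsilon\) and gives
\begin{equation}
 S\ge1-\varepsilon^2/2,\qquad \sigma^2\le8(1+|O|)^2\varepsilon^2 .
 \label{eq:conclusion}
\end{equation}
A single contraction then also estimates \(Z\) without bias, with relative root-mean-square error at most \(\varepsilon\).
The energy, specific heat, and squared magnetization are obtained from polynomially many ratios with a bounded number of impurities, so they too have polynomial cost.
At a critical point, our bound on \(\Gamma\) is \(O(\log^2N)\), and Eq.~\eqref{eq:weight} alone would require a quasi-polynomial cutoff.
The polynomial guarantee there comes from the sampling.

In cases (a) and (b), the tensors are nonnegative up to a constant phase, and the signs are created by the projectors.
Since \(K\) is unitarily invariant, Eq.~\eqref{eq:conclusion} also holds after arbitrary unitary rotations of the bonds, without any search for a sign-free basis.
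Case (c) allows arbitrary complex entries.
It includes every \(T\) within a universal Frobenius distance of \(T_0\), for any \(\chi\).
An example is the Ising antiferromagnet in a uniform imaginary field with \(\cosh\beta h\ne0\), at high enough temperature.
Deterministic polynomial-time algorithms are already known in zero-free regions~\cite{patel}.
The point of (c) is that the same sampler covers them.

To summarize, the variance, the average sign, and the efficiency of the Markov chain are all controlled by the cell norm \(K\).
Whenever \(K\) is polynomial in \(N\), unbiased tensor network Monte Carlo has polynomial cost.
This includes the critical Ising model and the model at fugacity \(-1\), where the previous evidence was numerical.

Our guarantees concern the projectors~\eqref{eq:projector}, not the selection rule of Ref.~\cite{todo}, and the cost scales as \(d^7\) instead of \(d^5\).
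The exponents are not optimized, and the certified cutoffs are far larger than practical ones.
We have proved the decay~\eqref{eq:superpoly}, which is weaker than the exponential law observed on a small lattice.
For general networks, \(K\) can be exponentially large.
For mirror-symmetric networks, \(\ln K\) is a free energy of conical singularities.
Conformal field theory suggests that it grows only logarithmically at unitary critical points~\cite{cardy}.
Proving this for a critical model with complex weights would extend Eq.~\eqref{eq:conclusion} to that model at once.

\appendix

\section{Two-Replica Expansion of the Variance}
\label{sec:replica}

We derive Eq.~\eqref{eq:replica}.
Averages over two replicas are used in a similar way for random tensor networks~\cite{hayden}.

Let \(A_e=W_e(A_{e_1}\otimes A_{e_2})\) and \(P_e=A_e^\dagger A_e\), with \(A=1\) for a single bond.
Then \(g\) is the original network with \(P_e\) inserted on each cable that is not contained in a larger one.
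These insertions are independent.

Put \(A'=A_{e_1}\otimes A_{e_2}\), \(P'=A'^\dagger A'\), and \(Y=(1-V_eV_e^\dagger)A'\).
By induction, the head rows of \(A_e\) form the deterministic matrix \(U_e^\dagger\).
Hence \(Y^\dagger Y=P'-\Pi_e\), and
\begin{equation}
 P_e=P'+Y^\dagger\Xi Y,\qquad \Xi=G_e^\dagger G_e-1 .
 \label{eq:Prec}
\end{equation}
An entry \(G\) of \(G_e\) has \(\avg G=\avg{G^2}=0\), \(\avg{|G|^2}=1/m\), and \(\avg{|G|^4}=2/m^2\).
It follows that
\begin{equation}
 \avg\Xi=0,\qquad \avg{\Xi_{ab}\overline{\Xi_{a'b'}}}=\delta_{aa'}\delta_{bb'}/m .
 \label{eq:Xi}
\end{equation}
Since \(\Xi\) is independent of \(A'\), induction gives \(\avg{P_e}=1\) and thus \(\avg g=Z\).

For a matrix \(X\), write \(\Omega(X)_{ij,kl}=X_{ij}\overline{X_{kl}}\).
Let \(\sharp\) exchange the indices \(j\) and \(k\).
It is an involution and acts separately on each bond.
Put \(\M_e=\avg{\Omega(P_e)}\) and \(\M'=\M_{e_1}\otimes\M_{e_2}\).
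By Eq.~\eqref{eq:Xi}, the average of \(\Omega(Y^\dagger\Xi Y)\) over \(G_e\) is \(\Omega(Y^\dagger Y)^\sharp/m\).
The matrix \(Y^\dagger Y\) has mean \(Q_e\) and the same covariance as \(P'\).
Therefore,
\begin{equation}
 \M_e=\M'+\frac1m\bigl[\Omega(Q_e)+\M'-\Omega(1)\bigr]^\sharp .
 \label{eq:Mrec}
\end{equation}

We iterate Eq.~\eqref{eq:Mrec} down to single bonds, where \(\M=\Omega(1)\).
This gives one term for each set \(F\) of cables at which the second summand is chosen.
The term has weight \(m^{-|F|}\), and each bond receives \(\sharp\) once for every member of \(F\) that contains it.
Inside the bracket, \(\M'-\Omega(1)\) is the sum of the terms with a further member below \(e\).
The factor \(\Omega(Q_e)\) thus appears exactly for the minimal members of \(F\).

Now contract with the network and its conjugate.
A bond with an even number of exchanges is closed within each replica.
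A bond with an odd number has each of its two ends joined to the same end in the other replica.
Using \(Q_e=Q_e^\dagger=Q_e^2\), we recognize the result as \(\norm{\Psi_F}^2\).
The empty set contributes \(|Z|^2\), which proves Eq.~\eqref{eq:replica}.

\section{Decomposition into Cells}
\label{sec:bound}

We use two elementary facts.
Contracting two distinct tensors over any set of legs gives a tensor whose norm is at most the product of their norms, by the Cauchy--Schwarz inequality.
Applying an orthogonal projector to some legs does not increase the norm.
The decomposition below into boxes with one hole is standard in computational geometry~\cite{arya}.

\textit{One term}:
Fix \(F\ne\emptyset\) and call the hosts of its members \emph{marked}.
Their number is \(\mu\le2|F|\).
A block is \emph{branching} if each of its children contains, or is, a marked block.
There are at most \(\mu-1\) branching blocks.
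A block is \emph{special} if it is marked, branching, or one of the four top blocks.

Remove from each special block all smaller special blocks inside it.
If the block is not branching, there is at most one maximal such block, namely the smallest block containing all its marked proper sub-blocks.
The remainder is then one cell.
If the block is branching, there is one maximal such block within each child, and the remainder is at most two cells.
The torus is thus partitioned into at most
\begin{equation}
 4+\mu+2(\mu-1)\le8|F|
\end{equation}
cells.
A bond of a member of \(F\) joins two disjoint special blocks, so it is not an inner bond of any cell.

We assemble \(\Psi_F\) by visiting the special blocks in increasing order of size.
For each, we contract its cells and its maximal special sub-blocks over the uncut bonds between them.
We then apply \(Q_e\) for the minimal members \(e\) that it hosts, whose legs are still open at this point.
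Finally, we contract the four top blocks.
The two facts above give \(\norm{\Psi_F}\le K^{8|F|}\).

Call \(f\in F\) \emph{low} if neither host strictly contains a marked block.
Such an \(f\) is minimal in \(F\), and its hosts are cells of the partition.
Applying \(Q_f\) lowers the bound for each of them from \(K\) to \(K\sqrt w\).
Choose a maximal family \(F_0\) of low members, no two of which share a host.
It is nonempty, because any member of the lowest level in \(F\) is low.
With \(\lambda=K^{16}/m\), we have
\begin{equation}
 m^{-|F|}\norm{\Psi_F}^2\le\lambda^{|F|}w^{2|F_0|}.
 \label{eq:term}
\end{equation}

\textit{Sum over terms}:
Take \(e\in F\) of level \(k\).
If \(e\) is not low, move to a member that has a host strictly inside a host of \(e\), and repeat.
The level decreases at each move, so we reach a low member.
That member belongs to \(F_0\) or shares a host with a member of \(F_0\).
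A move from level \(j\) has length \(O(2^{j/2})\).
Thus \(e\) lies within distance \(C2^{k/2}\) of some \(f\in F_0\) of level at most \(k\).

For a given \(f\), there are \(O(1)\) such cables \(e\) at each level, and at most \(Cn\) in all.
Summing Eq.~\eqref{eq:term} first over \(F\setminus F_0\) gives
\begin{equation}
\begin{split}
 \avg{|g-Z|^2}&\le\sum_{F_0\ne\emptyset}\bigl[\lambda w^2(1+\lambda)^{Cn}\bigr]^{|F_0|}\\
 &\le\bigl[1+\lambda w^2(1+\lambda)^{Cn}\bigr]^{N}-1 .
\end{split}
\end{equation}
For \(\lambda\le1/n\), the factor \((1+\lambda)^{Cn}\) is bounded, and Eq.~\eqref{eq:main} follows.

\textit{Impurities}:
Let the cell \(B\setminus B'\) contain an impurity \(T'\) at the site \(x\).
Let \(B''\) be the smallest block containing \(B'\) and \(x\), with children \(B_1\supseteq B'\) and \(B_2\ni x\).
The cell consists of \(x\) and the cells \(B\setminus B''\), \(B_1\setminus B'\), and \(B_2\setminus\{x\}\), some of which may be empty.
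Its norm is at most \(K^3\norm{T'}\).
If there is no hole, the single cell \(B\setminus\{x\}\) suffices.

\section{Asymptotic Variance of the Markov Chain}
\label{sec:chain}

By the Cauchy--Schwarz inequality, \(\avg{|g|}\le(1+\V)^{1/2}\), which is Eq.~\eqref{eq:sign}.

Put \(\omega=\tilde g/\avg{\tilde g}\) and \(\pi=p\,\omega\).
The chain is finite, irreducible, and reversible with respect to \(\pi\).
The time averages of \(g_O/\tilde g\) and \(g/\tilde g\) converge to \(Z_O/\avg{\tilde g}\) and \(Z/\avg{\tilde g}\), so their ratio converges to \(O\).

Let a superscript \(e\) mean that \(G_e\) has been redrawn.
The Dirichlet form of one step is
\begin{equation}
\begin{split}
 \mathcal E(f)&=\frac1{2N_\text{p}}\sum_e\avg{\min(\omega,\omega^e)\,|f-f^e|^2}\\
 &\ge\frac{b}{N_\text{p}\avg{\tilde g}}\Var_p f ,
\end{split}
\label{eq:dirichlet}
\end{equation}
where we used \(\tilde g\ge b\) and the Efron--Stein inequality~\cite{efron}.

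The function \(y=(g_O-Og)/\tilde g\) has zero mean under \(\pi\).
For a reversible chain with kernel \(\mathcal P\), the asymptotic variance of its time average per step is
\begin{equation}
\begin{split}
 \Bigl(y,\frac{1+\mathcal P}{1-\mathcal P}\,y\Bigr)_\pi
 &\le2\sup_f\frac{|(y,f)_\pi|^2}{\mathcal E(f)}\\
 &\le\frac{2N_\text{p}\avg{\tilde g}}{b}\avg{|\omega y|^2}.
\end{split}
\end{equation}
The last step uses Eq.~\eqref{eq:dirichlet} and the fact that \((y,f)_\pi\) is the covariance of \(\omega y\) and \(f\) under \(p\).
The error of the ratio is the time average of \(y\) divided by that of \(g/\tilde g\).
Dividing by \(|Z|^2/\avg{\tilde g}^2\), and by \(N_\text{p}\) to count sweeps, we find
\begin{equation}
 \sigma^2\le\frac{2\avg{\tilde g}}{b}\avg{|g_O-Og|^2}.
\end{equation}
For \(\V\le1\) and \(b\ge1/2\), we have \(\avg{\tilde g}/b\le1+2\sqrt2<4\).
Since \(g_O-Og=(g_O-Z_O)-O(g-Z)\), Theorem 1 bounds the last factor by \((1+|O|)^2\V\).
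This proves Eq.~\eqref{eq:chain}.

\section{Decay of the Discarded Weight}
\label{sec:weight}

\textit{Singular values of a block}:
Let \(B\) be a host of \(e\), and regard \(T_B\) as a matrix from the legs in \(e\) to all other legs.
Let \(\tau\) be the Frobenius error of its best approximation of rank \(r\).
We first show that, for every integer \(\nu\ge2\),
\begin{equation}
 \tau^2\le e^{C\nu^2\Gamma}\,r^{1-\nu}.
 \label{eq:tail}
\end{equation}
The method is to slice \(B\) into \(\nu\) layers that meet near the endpoints of \(e\).

Represent sites by unit squares and \(B\) by \([0,a]\times[0,a']\), with \(e\) on the side \(y=0\).
Then \(a\in\{a',2a'\}\).
Put \(\kappa=4\nu\) and
\begin{equation}
 \rho=\max\bigl(y,\min(x,a-x)\bigr),\qquad f=\frac{y}{\rho+\kappa}.
\end{equation}
Here, \(\rho\) is the maximum-norm distance to the nearer endpoint of \(e\).
On \(e\), \(f=0\).
On the other three sides, \(\rho=y\), so \(f\ge1/2\) wherever \(y\ge\kappa\).
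At most \(4\kappa\) legs on those sides lie below height \(\kappa\), and we call them \emph{exceptional}.

Tile \(B\) by the maximal square blocks whose side \(s\) satisfies \(s\le1+\rho_\text{min}/\kappa\), where \(\rho_\text{min}\) is the minimum of \(\rho\) on the square.
Unit squares always qualify.
On each tile, \(f\) varies by at most \(2s/(\rho_\text{min}+\kappa)\le2/\kappa\).
By maximality, a tile of side \(s<a'\) lies within distance \(2s(\kappa+1)\) of an endpoint of \(e\).
There are therefore \(O(\nu^2)\) tiles of each size, and \(N_\text{t}=O(\nu^2n)\) in all.

The \emph{depth} of a tile is the least number of tiles in a chain of adjacent tiles joining it to \(e\).
At depth \(j\), we have \(f\le2j/\kappa\).
All nonexceptional legs outside \(e\) thus belong to tiles of depth at least \(\nu\).
Form \(\nu\) layers from the depths \(1,\ldots,\nu-1\) and from all remaining tiles.
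Bonds join only equal or consecutive layers.

After fixing the values of the exceptional legs, the matrix is a product \(X_\nu\cdots X_1\) of one matrix per layer, with \(\prod_j\norm{X_j}\le K^{N_\text{t}}\).
H\"older's inequality for singular values~\cite{horn} states that the singular values \(s_i\) of the product obey
\begin{equation}
 \sum_i s_i^{2/\nu}\le\prod_j\norm{X_j}^{2/\nu}.
\end{equation}
Hence \(s_i\le K^{N_\text{t}}i^{-\nu/2}\), and \(\sum_{i>r'}s_i^2\le K^{2N_\text{t}}r'^{\,1-\nu}\).
The exceptional legs take at most \(\chi^{16\nu}\) values.
Allotting rank \(r'=\lfloor r\chi^{-16\nu}\rfloor\) to each gives Eq.~\eqref{eq:tail}.
If \(r'=0\), Eq.~\eqref{eq:tail} follows from \(\tau\le K\).

Choose \(\nu=\lfloor\ln r/(2C\Gamma)\rfloor\) when this is at least four, and use \(\tau\le K\) otherwise.
With new constants,
\begin{equation}
 \tau^2\le\exp\bigl[C\Gamma-c(\ln r)^2/\Gamma\bigr].
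 \label{eq:tail2}
\end{equation}

\textit{Deterministic run}:
We may assume \(d_0\ge4\) and put \(r=\lfloor d_0/4\rfloor\).
We renormalize the networks with and without impurities together.
For each block, contract its two truncated children to form \(\tilde T_B\).
The head of \(e\) is the span of the \(r\) leading singular vectors of \(\tilde T_B\) on the side \(e\), taken for both hosts and both networks.
The vectors of \(v(e)\) are conjugated, and those with zero singular value are omitted.
Projecting the two compressed sides of \(B\) onto their heads gives the truncated tensor \(T_B^\text{tr}\).

Regard these tensors as tensors on the original bonds.
Let \(\delta_k\) be the largest \(\norm{T_B-T_B^\text{tr}}\) at level \(k\), so that \(\delta_0=0\), and let \(\tau\) now be the largest error above over all hosts.
If \(\delta_{k-1}\le K\), then \(\norm{T_B-\tilde T_B}\le3K\delta_{k-1}\).
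By the optimality of the SVD, each of the two projections changes \(\tilde T_B\) by at most \(\tau+3K\delta_{k-1}\).
Therefore,
\begin{equation}
 \delta_k\le9K\delta_{k-1}+2\tau .
\end{equation}
Provided \((9K)^{2n}\tau\le K\), induction gives \(\delta_k\le(9K)^k\tau\).
Since \(Q_eT_B^\text{tr}=0\), we have \(\norm{Q_eT_B}\le\delta_k\), and so \(w\le(9K)^{4n}\tau^2\).
If the proviso fails, the same bound follows from \(w\le1\).
Together with Eq.~\eqref{eq:tail2}, this proves Theorem 3.

\section{Cell Norms of Lattice Models}
\label{sec:models}

In this Appendix, the tensors are not normalized.
Let \(\hat R\) be the double of a cell \(R=B\setminus B'\).
Then \(\norm{T_R}^2\) is the partition function \(Z_{\hat R}\) on a four-regular graph with \(2|R|\) sites.
We need an upper bound on
\begin{equation}
 \mathcal F_R=\ln Z_{\hat R}-\frac{2|R|}{N}\ln|Z| ,
\end{equation}
because \(K^2=\max(1,\max_Re^{\mathcal F_R})\).

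\textit{Geometry of the double}:
A site of \(\hat R\) is \emph{\(r\)-regular} if its neighborhood is a copy of the box \(\Lambda_r=\{-r,\ldots,r\}^2\).
We claim that
\begin{equation}
 \#\{\text{sites that are not \(r\)-regular}\}\le C(r+1)^2 .
 \label{eq:regular}
\end{equation}
Suppose that the square of half-side \(4(r+1)\) around a site contains no corner of \(B\) or \(B'\).
Any side of \(B\) or \(B'\) that meets this square crosses it and so has length at least \(8(r+1)\).
Two such sides cannot be perpendicular, since perpendicular sides meet only at corners.
The blocks are aligned and have aspect ratio at most two, so distinct parallel lines carrying such sides are at least \(4(r+1)\) apart.
The square of half-side \(r+1\) therefore meets at most one boundary line.
Unfolding the double across that line gives a copy of \(\Lambda_r\).
There are at most eight corners, which proves Eq.~\eqref{eq:regular}.

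For a site \(x\) of \(\hat R\), let \(r_x\) be the largest \(r\le L/4\) for which \(x\) is \(r\)-regular.
Summation by parts shows that any nonincreasing \(\Delta\ge0\) satisfies
\begin{equation}
 \sum_{x\in\hat R}\Delta(r_x)\le C\sum_{r=0}^{L}(r+1)\Delta(r).
 \label{eq:parts}
\end{equation}

\textit{Potts models}:
The bond matrix \(1+v\delta_{\sigma\sigma'}\), with \(v\ge0\), is positive semidefinite, and we give its square root to each of the two sites.
Then \(Z_{\hat R}\) is the Potts partition function on \(\hat R\).
In the random-cluster representation~\cite{grimmett}, with edge parameter \(p=v/(1+v)\), the derivative \(\partial\ln Z/\partial\ln v\) is the mean number of open edges.

Let \(\phi_r^1\) and \(\phi_r^0\) be the wired and free measures on \(\Lambda_r\).
Let \(\Delta_p(r)\) be the difference between their probabilities that an edge at the origin is open.
It is nonincreasing in \(r\) and is at most \(\Delta_p(0)\equiv(q-1)p(1-p)\).
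By the domain Markov property and monotonicity in the boundary condition, the probability that an edge at \(x\in\hat R\) is open differs from the torus value by at most \(\Delta_p(r_x)\).
Since \(\mathcal F_R=0\) at \(v=0\), Eq.~\eqref{eq:parts} gives, at every temperature,
\begin{equation}
 \mathcal F_R\le C\sum_{r=0}^L(r+1)\int_0^1\frac{\Delta_p(r)\,dp}{p(1-p)} .
 \label{eq:integrate}
\end{equation}
It suffices to show that the integral is \(O((r+1)^{-2})\), for then \(\mathcal F_R\le C\ln L\).

We use two results of Duminil-Copin and Manolescu~\cite{dcm}, valid for \(1<q\le4\).
Let \(\ell(p)\) be their characteristic length and \(\phi_p\) the infinite-volume measure, and let \(1/4\le p<p_c\).
First, by their Corollary 1.7, for \(1\le r\le\ell(p)\),
\begin{equation}
 r^2\Delta_p(r)\le C\frac{d}{dp}\phi_p[\Lambda_r\text{ is crossed}] .
 \label{eq:dcm1}
\end{equation}
Second, for \(r\ge\ell(p)\),
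\begin{equation}
 \phi^1_r[\Lambda_{\ell(p)}\leftrightarrow\partial\Lambda_r]\le Ce^{-cr/\ell(p)} .
 \label{eq:dcm2}
\end{equation}
This is the exponential decay beyond \(\ell(p)\) that underlies their Theorem 1.3, with their Proposition 2.9 used to pass to wired boundary conditions.

For \(s<r\), couple \(\phi_r^0\) and \(\phi_r^1\) monotonically while exploring the boundary cluster of the wired configuration outside \(\Lambda_s\).
If the cluster does not reach \(\Lambda_s\), the two configurations can be made to agree inside.
Otherwise, the conditional probabilities for the central edge differ by at most \(\Delta_p(s)\).
Hence
\begin{equation}
 \Delta_p(r)\le\phi^1_r[\Lambda_s\leftrightarrow\partial\Lambda_r]\,\Delta_p(s).
 \label{eq:coupling}
\end{equation}

Consider first the range \(1/4\le p<p_c\).
Integrating Eq.~\eqref{eq:dcm1} gives \(\int_{\ell(p)\ge s}\Delta_p(s)\,dp\le C/s^2\) for every \(s\ge1\).
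The case \(s=r\) handles the values with \(\ell(p)\ge r\).
Group the other values by \(s\le\ell(p)<2s\), where \(s\le r\) is a power of two.
By Eqs.~\eqref{eq:dcm2} and~\eqref{eq:coupling}, they contribute at most
\begin{equation}
 C\sum_s s^{-2}e^{-cr/2s}\le C/r^2 .
\end{equation}
For \(p<1/4\), the wired measure is dominated by subcritical Bernoulli percolation, and Eq.~\eqref{eq:coupling} with \(s=1\) gives \(\Delta_p(r)\le Cp\,e^{-cr}\).
For \(p>p_c\), planar duality gives \(\Delta_p(r)\le\Delta_{p^*}(r-2)\) when \(r\ge2\), where \(v^*=q/v\).
The measure \(dp/[p(1-p)]=d\ln v\) is invariant under this map.
This proves (a).

\textit{Ising model at fugacity \(-1\)}:
Put \(t=\tanh\beta\in(0,1)\), with unit coupling.
Up to a constant factor, the site tensor of Ref.~\cite{todo} is \(t^{(i+j+k+l)/2}\) when \(i+j+k+l\) is odd and zero otherwise, with indices in \(\{0,1\}\).
The network counts subgraphs in which all degrees are odd, with weight \(t\) per edge.

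Replace each site by a wheel with a hub and four rim vertices E, N, W, S.
Give weight \(1\) to the spokes, \(1/2\) to the rim edges, and \(t\) to the original bonds.
If one or three rim vertices are matched along original bonds, the matchings of the rest of the wheel have total weight one.
For an even number, the total weight is zero.
The model is therefore a dimer model, and the decoration preserves all lattice symmetries.

The decorated double lies on a sphere or a torus.
On such a surface, the dimer partition function is \(2^{-\gamma}\) times a signed sum of \(4^\gamma\) Pfaffians of Kasteleyn matrices, where \(\gamma\le1\) is the genus~\cite{cimasoni}.
Thus, for one such matrix \(D\),
\begin{equation}
 \ln Z_{\hat R}\le\ln2+\tfrac14\tr\ln(D^\mathsf{T}D).
 \label{eq:pfaffian}
\end{equation}
The absolute row sums of \(D\) are at most four, so \(D^\mathsf{T}D\) has its spectrum in \([0,16]\).

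We next show that the matrix of the infinite lattice has a gap.
Orient the spokes outward, the rims counterclockwise, the horizontal bonds to the right, and the vertical bonds up and down in alternate columns.
This is a Kasteleyn orientation.
The two signed shifts anticommute, so on Bloch waves they act as \(e^{ik_1}\sigma^x\) and \(e^{ik_2}\sigma^z\), with Pauli matrices \(\sigma^{x,y,z}\).
Suppose \(D\psi=0\), and put \(\xi=\psi_\text{E}+\psi_\text{W}\), \(\eta=\psi_\text{E}-\psi_\text{W}\), and \(\zeta=\psi_\text{N}-\psi_\text{S}\).
The hub equation is \(\psi_\text{N}+\psi_\text{S}=-\xi\).
Write \(c_j=\cos k_j\) and \(s_j=\sin k_j\).
After eliminating the hub amplitude, the rim equations become
\begin{equation}
\begin{split}
 \zeta&=-tc_1\sigma^x\xi+its_1\sigma^x\eta,\\
 \eta&=-tc_2\sigma^z\xi-its_2\sigma^z\zeta,\\
 0&=i(s_1\sigma^x+s_2\sigma^z)\xi-c_1\sigma^x\eta+c_2\sigma^z\zeta .
\end{split}
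\end{equation}
The first two determine \(\eta\) and \(\zeta\) linearly from \(\xi\), because \(1\pm t^2s_1s_2\sigma^x\sigma^z\) is invertible.
Substituting into the third and multiplying by \(-i(1+t^4s_1^2s_2^2)\), we obtain
\begin{multline}
 \bigl[s_1(1+t^2c_2^2+t^4s_2^2)\sigma^x-2tc_1c_2\sigma^y\\
 +s_2(1+t^2c_1^2+t^4s_1^2)\sigma^z\bigr]\xi=0 .
\end{multline}
The three real coefficients never vanish together, so \(\xi=0\) and \(\psi=0\).
By compactness of the Brillouin zone, the bulk spectrum of \(D^\mathsf{T}D\) lies in \([\lambda_0,16]\) for some \(\lambda_0(t)>0\).

Choose a smooth function \(\Phi\) on \([0,16]\) with \(\Phi\ge\ln\) everywhere and \(\Phi=\ln\) on \([\lambda_0,16]\).
Its Chebyshev coefficients \(a_j\) decay faster than any power of \(j\).
Any two Kasteleyn orientations of a planar box differ by sign changes at vertices.
The diagonal entries of a degree-\(j\) polynomial in \(D^\mathsf{T}D\) therefore take their bulk values at all \((j+1)\)-regular sites.
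For the Chebyshev polynomials, these entries always lie in \([-1,1]\).
Let \(4f_\infty\) be the bulk trace of \(\Phi(D^\mathsf{T}D)\) per site.
Equations~\eqref{eq:regular} and~\eqref{eq:pfaffian} give
\begin{equation}
 \ln Z_{\hat R}\le2|R|f_\infty+\ln2+C\sum_j(j+2)^2|a_j| .
\end{equation}

On the \(L\times L\) torus, take the periodic orientation above.
The weights are nonnegative, so \(Z\ge|\Pf D|\).
The spectrum is part of the bulk spectrum, where \(\Phi=\ln\).
Hence
\begin{equation}
 \ln Z\ge Nf_\infty-CN\sum_{j\ge L/4}|a_j|\ge Nf_\infty-C(t).
\end{equation}
Thus \(\mathcal F_R\le C(t)\), which proves (b).

\textit{Zero-free networks}:
We use the known principle that the absence of zeros implies locality~\cite{gamarnik}.
Give each site its own parameter \(s_x\), and let \(l_x(s)=\partial\ln Z/\partial s_x\) at equal parameters.
The contraction is affine in \(s_x\), so the hypothesis gives \(|l_x|\le1/\delta\) on the \(\delta\)-neighborhood of \([0,1]\).

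Since \(T_0\) is a product tensor, the contraction is a sum over sets \(X\) of sites with weights \(a(X)\prod_{x\in X}s_x\), where \(a(X)\) factorizes over connected components.
Every monomial of \(\ln Z\) therefore has connected support.
By mirror symmetry, the box around \(x\in\hat R\) coincides with the box around some site \(x'\) of the torus.
Hence \(l_x-l_{x'}\) vanishes to order \(r_x\) at \(s=0\).
Mapping the neighborhood conformally onto a disk and applying the Schwarz lemma, we get
\begin{equation}
 |l_x(s)-l_{x'}(s)|\le(2/\delta)\,e^{-c(\delta)r_x}\qquad(0\le s\le1).
\end{equation}
For real \(s\), reflections conjugate \(l_{x'}\), so its real part is the same at all sites of the torus.
Equation~\eqref{eq:parts} then bounds \(|d\mathcal F_R/ds|\) by \(C(\delta)\).
Since \(\mathcal F_R=0\) at \(s=0\), this proves (c).

Finally, \(|a(X)|\le\norm{T-T_0}^{|X|}\) by the two facts in Appendix~\ref{sec:bound}.
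When \(\norm{T-T_0}\) is below a universal constant, the Koteck\'y--Preiss criterion~\cite{kotecky} excludes zeros for all \(|s_x|\le3\), so the hypothesis holds with \(\delta=1\).
For the antiferromagnet in an imaginary field, flipping one sublattice gives symmetric site tensors that are complex conjugates of each other on the two sublattices.
If \(\cosh\beta h\neq0\), they approach a multiple of \(T_0\) as the coupling tends to zero at fixed \(\beta h\).

\end{document}
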